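\documentclass[11pt]{amsart}
\usepackage{amssymb, amsmath, amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\no}{\noindent}
\newcommand{\C}{\mathbb{C}}
\newcommand{\vol}{\operatorname{vol}}

\begin{document}
\title{On the ranges of volume preserving entire maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A holomorphic self-map of $\C^n$ with Jacobian determinant one preserves volume locally, but in higher dimensions it can fold $\C^n$ into a very small set. We determine how small. For $n\geq 2$ we construct such maps for which the closure of the range has finite volume, which answers a question of Rosay and Rudin. For any given $a<n-1$, the volume can be kept finite even when measured with the weight $(\log|x|)^a$. The exponent $n-1$ is critical: for $a>n-1$, the range of every such map has infinite weighted volume. This follows from a substitute for Bloch's theorem. If a map of the unit ball is bounded by $e^L$ and has Jacobian one at the centre, then its image has volume at least $c_nL^{1-n}$, and this power of $L$ is sharp.
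\end{abstract}

\maketitle

\section{Introduction}
\no
For $n\geq 2$, let $F:\C^n\to\C^n$ be holomorphic and let $JF$ be its complex Jacobian determinant. We call $F$ {\it nondegenerate} if $JF\not\equiv 0$ and {\it volume preserving} if $JF\equiv 1$. We write $\vol$ for Lebesgue measure, $B_r$ for the open Euclidean ball of radius $r$ about the origin, and $B=B_1$.

\begin{defn}
For $a\geq 0$, the {\it $a$-volume} of a Borel set $E\subseteq \C^n$ is
\[
V_a(E)=\int_E \bigl(\log (e+|x|)\bigr)^a\, d\vol(x).
\]
\end{defn}

In one variable, Picard's theorem leaves no room for a small range. In several variables, Fatou--Bieberbach (FB) maps omit open sets, and their ranges can be confined to narrow regions (see \cite{DE}, \cite{RR}). An injective volume preserving map still has a range of infinite volume. Giving up injectivity, Rosay and Rudin \cite{RR} constructed a nondegenerate map whose range has finite volume. They asked whether the {\it closure} of the range can have finite volume, either with $JF\equiv 1$ or just with $JF\not\equiv 0$. For further work on the size of the range, see \cite{G}. Our first result answers both forms of the question.

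\begin{thm}\label{small}
Let $n\geq 2$, $0\leq a<n-1$ and $\epsilon>0$. There exists a holomorphic map $F:\C^n\to\C^n$ with $JF\equiv 1$ such that
\[
V_a\Bigl(\,\overline{F(\C^n)}\,\Bigr)<\epsilon .
\]
\end{thm}

The range $\Omega$ of such a map is strongly dominable: each of its points is the image of a regular point of an entire map into $\Omega$. By the recent characterization of Oka manifolds as the strongly dominable manifolds (see \cite{ADG}, \cite{GKW}), $\Omega$ is Oka. Also, a product of volume preserving self-maps of $\C^2$ preserves the standard holomorphic symplectic form. Thus we get:

\begin{cor}
For every $n\geq 2$ there are Oka domains in $\C^n$ whose closures have arbitrarily small volume. For even $n$, such a domain can be taken to be the range of a holomorphic symplectic self-map of $\C^n$.
\end{cor}

One might expect that a more careful construction would allow any weight. Our main result shows that no exponent beyond $n-1$ is possible, whatever the growth of $F$, and even if we do not take the closure.

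\begin{thm}\label{large}
Let $n\geq 2$ and let $F:\C^n\to\C^n$ be holomorphic with $JF\equiv 1$. There are a constant $c_n>0$, depending only on $n$, and arbitrarily large $R$ such that
\begin{equation}\label{tail}
\vol\bigl(F(\C^n)\setminus B_R\bigr)\geq \frac{c_n}{(\log R)^{n-1}(\log\log R)^{4n+1}} .
\end{equation}
In particular, $V_a(F(\C^n))=\infty$ for every $a>n-1$.
\end{thm}

\no
{\it A remark on Bloch's theorem:} If $f$ is holomorphic on the unit disc and $|f'(0)|\geq 1$, then the image of $f$ has area at least $\pi$, counted without multiplicity (Alexander--Taylor--Ullman \cite{ATU}). There is no such bound in higher dimensions. For $L\geq 1$ consider
\begin{equation}\label{example}
F_L(z)=\Bigl(\frac{e^{Lz_1}}{L},\ldots,\frac{e^{Lz_{n-1}}}{L},\; z_n e^{-L(z_1+\cdots+z_{n-1})}\Bigr).
\end{equation}
Then $JF_L\equiv 1$ and $|F_L|\leq e^{2nL}$ on $B$. Since $F_L$ has period $2\pi i/L$ in each of $z_1,\ldots,z_{n-1}$, we have $\vol F_L(B)\leq \pi(4\pi/L)^{n-1}$. Theorem \ref{large} rests on the fact that this example is extremal up to a constant.

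\begin{thm}\label{Bloch}
Let $n\geq 2$ and $L\geq 1$. If $F:B\to\C^n$ is holomorphic, $|F|\leq e^L$ and $|JF(0)|\geq 1$, then
\[
\vol F(B)\geq c_nL^{1-n},
\]
where $c_n>0$ depends only on $n$.
\end{thm}

Such a map is very close to a polynomial map of degree $O(L)$. Counting preimages by B\'ezout's theorem would give only $L^{-n}$. To gain the last power of $L$, we apply B\'ezout's theorem to $n-1$ of the components, and treat the remaining one by potential theory on the curves along which the others are constant. As in \cite{ATU}, this one-dimensional step does not depend on any degree.

Our results leave two cases undecided.

\medskip
\no
{\it Question:} Can a volume preserving entire map have a range of finite $(n-1)$-volume? Does the last assertion of Thm.\ \ref{large} hold for all nondegenerate maps?

\medskip
We prove Thm.\ \ref{small} in Section 2, Thm.\ \ref{Bloch} in Section 3 and Thm.\ \ref{large} in Section 4.

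\section{Ranges of small volume: Proof of Thm.\ \ref{small}}
\no
We first map $\C^n$ into a cone around a complex line, and then roll up the cone by a map similar to (\ref{example}). Fix an integer $k$ such that
\begin{equation}\label{k}
k(n-1-a)>2n .
\end{equation}
In this section, $c$ and $C$ denote positive constants depending only on $n$, $k$ and $a$.

\subsection*{Step 1: An FB domain in a cone}
We use the following case of \cite[Thm.\ 9.1]{RR}. Let $H$ be an automorphism of $\C^n$ with $H(0)=0$, such that the eigenvalues of $A=dH(0)$ all have the same modulus, which is less than one. Then $\Psi=\lim_{j\to\infty} A^{-j}\circ H^j$ maps the basin of attraction of the origin biholomorphically onto $\C^n$. If $JH$ is constant, it follows that $J\Psi\equiv 1$.

We apply this to the shift-like automorphism (in the sense of \cite{BP})
\[
H(z_1,\ldots,z_n)=\bigl(z_2,\ldots,z_n,\tfrac12 z_1+z_2^2\bigr),
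\]
for which $A^n=\frac12\,\mathrm{Id}$. Let $\Omega$ be its basin. Put $\|z\|=\max_j|z_j|$ and
\[
W=\bigl\{z:\ \|z\|\geq 3 \text{ and } \|z\|=|z_j| \text{ for some } j\geq 2\bigr\}.
\]

\no
{\it Claim:} $H(W)\subseteq W$.

\medskip
Let $z\in W$, $m=\|z\|$ and $z'=H(z)$. The first $n-1$ coordinates of $z'$ have modulus at most $m$. If $|z_2|=m$, then $|z_n'|\geq m^2-m/2\geq m$, so $z'\in W$. Otherwise $|z_j|=m$ for some $j\geq 3$. Then $\|z'\|\geq m$, and this norm is attained at the index $j-1$ or at the index $n$. Again $z'\in W$, and the claim follows.

\medskip
Hence $\Omega\cap W=\emptyset$. In other words, $|z_1|=\|z\|$ for every $z\in\Omega$ with $\|z\|\geq 3$. Define a linear map $w=\Lambda z$ by
\[
w_i=z_1+\tfrac12 z_{i+1}\quad (1\leq i\leq n-1),\qquad w_n=\kappa z_1,
\]
where $\kappa$ is chosen so that $\det\Lambda=1$. If $|z_1|=\|z\|$, then $|w_i|\geq \|z\|/2$ for all $i\leq n-1$. Therefore $\Phi=\Lambda\circ\Psi^{-1}$ is an entire map with $J\Phi\equiv 1$, whose range lies in the union of a compact set and a cone
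\[
\Gamma=\bigl\{w\in\C^n:\ |w_i|\geq c|w| \text{ for } 1\leq i\leq n-1\bigr\}.
\]

\subsection*{Step 2: The rolling map}
Let
\[
g(w)=\int_0^w e^{t^k}\,dt ,\qquad w\in\C .
\]
The asymptotic behaviour of this function is classical. We include the proof of what we need.

\begin{lem}\label{asymptotic}
There are $a_0,\ldots,a_{k-1}\in\C$ such that, for every $w\in\C$ of sufficiently large modulus, some index $j$ satisfies
\[
\frac{1}{2k}\,|w|^{1-k}\bigl|e^{w^k}\bigr|\leq |g(w)-a_j|\leq \frac{2}{k}\,|w|^{1-k}\bigl|e^{w^k}\bigr| .
\]
\end{lem}

\begin{proof}
Suppose that $2\pi j/k\leq\arg w\leq 2\pi(j+1)/k$. Put $\zeta=w^k$, with $0\leq\arg\zeta\leq 2\pi$, and let $s^{1/k}$ be the branch with values in the same sector as $w$. Then
\[
g(w)=\frac1k\int_0^\zeta e^s s^{\frac1k-1}\,ds .
\]
Let $a_j$ be the corresponding integral from $0$ to $-\infty$ along the negative real axis. Put $\omega=e^{3\pi i/4}$ if $\arg\zeta\leq\pi$, and $\omega=e^{-3\pi i/4}$ otherwise. The ray $s=\zeta+\sigma\omega$, $\sigma\geq 0$, stays in the closed upper, respectively lower, half-plane, and on it $|s|\geq|\zeta|/\sqrt2$. By Cauchy's theorem,
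\[
a_j-g(w)=\frac1k\,e^{\zeta}\,\zeta^{\frac1k-1}\int_0^\infty e^{\sigma\omega}\Bigl(1+\frac{\sigma\omega}{\zeta}\Bigr)^{\frac1k-1}\omega\,d\sigma .
\]
By dominated convergence, the last integral tends to $-1$ as $|\zeta|\to\infty$, uniformly in $\arg\zeta$.
\end{proof}

Now define
\[
G(w)=\Bigl(g(w_1),\ldots,g(w_{n-1}),\; w_n\,e^{-w_1^k-\cdots-w_{n-1}^k}\Bigr),\qquad F=G\circ\Phi .
\]
The Jacobian matrix of $G$ is triangular, with determinant one. So $JF\equiv 1$.

\subsection*{Step 3: The closure of the range}
Let $r$ be large, let $w\in\Gamma$ satisfy $r\leq|w|\leq 2r$, and put $x=G(w)$. For $i\leq n-1$ we have $cr\leq|w_i|\leq 2r$. By Lemma \ref{asymptotic}, there are indices $j_1,\ldots,j_{n-1}$ such that $|x_i-a_{j_i}|$ is comparable to $r^{1-k}|e^{w_i^k}|$. Consequently,
\begin{equation}\label{Er1}
e^{-Cr^k}\leq |x_i-a_{j_i}|\leq e^{Cr^k}\qquad (1\leq i\leq n-1),
\end{equation}
\begin{equation}\label{Er2}
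|x_n|\prod_{i=1}^{n-1}|x_i-a_{j_i}|\leq C\,r^{1-(k-1)(n-1)} .
\end{equation}
Let $E_r$ be the compact set of all $x$ that satisfy (\ref{Er1}) and (\ref{Er2}) for some choice of the indices. The integral of $|t|^{-2}$ over the annulus $e^{-Cr^k}\leq|t|\leq e^{Cr^k}$ is $4\pi Cr^k$. Integrating first in $x_n$, we therefore get
\[
\vol(E_r)\leq C\,r^{2-2(k-1)(n-1)}\,r^{k(n-1)}=C\,r^{2n-k(n-1)} .
\]
On $E_r$ we have $\log(e+|x|)\leq Cr^k$. Hence
\begin{equation}\label{VEr}
V_a(E_r)\leq C\,r^{2n-k(n-1-a)},
\end{equation}
and the exponent is negative by (\ref{k}).

By Step 1, there are a compact set $K$ and an integer $m_0$ such that
\[
F(\C^n)\subseteq E:=K\cup N\cup\bigcup_{m\geq m_0}E_{2^m},
\]
where $N$ is the union of the finitely many hyperplanes $\{x_n=0\}$ and $\{x_i=a_j\}$, $i\leq n-1$. The set $E$ is closed. Indeed, (\ref{k}) gives $(k-1)(n-1)>1$, so the right side of (\ref{Er2}) tends to zero as $r\to\infty$. Thus any limit of points $x^{(\nu)}\in E_{r_\nu}$ with $r_\nu\to\infty$ lies in $N$. Since $N$ has measure zero, (\ref{VEr}) shows that $V_a(E)<\infty$.

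Finally, for $0<\lambda<1$ the map $z\mapsto\lambda F(z/\lambda)$ is volume preserving, and its range lies in the closed set $\lambda E$. Since $V_a(\lambda E)\leq\lambda^{2n}V_a(E)$, the theorem follows on taking $\lambda$ small. \qed

\section{The volume of the image of a ball: Proof of Thm.\ \ref{Bloch}}
\no
From now on, $c$ and $C$ depend only on $n$. We prove an estimate that is more precise than Thm.\ \ref{Bloch}, since for Thm.\ \ref{large} we must know where the volume of the image is located. We write $|E|$ for the area of a plane set $E$. The first lemma is a standard consequence of the isoperimetric inequality (see \cite{B}).

\begin{lem}\label{potential}
Let $D\subseteq\C$ be a bounded open set with smooth boundary and let $E\subseteq D$ be compact. There is a continuous function $u$ on $D$ such that $\Delta u=-\mathbf 1_E$ in the sense of distributions and, for every $\lambda\geq 1$,
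\[
0\leq u\leq\frac{1}{4\pi}\Bigl(|E|\log\lambda+\frac{|D|}{\lambda}\Bigr).
\]
\end{lem}

\begin{proof}
Let $\mathcal G_x$ be the Green function of $D$ with pole $x$, normalized by $\Delta\mathcal G_x=-\delta_x$. Put $u(x)=\int_E\mathcal G_x$, so that $\Delta u=-\mathbf 1_E$.

Fix $x$ and let $m(\tau)=|\{\mathcal G_x>\tau\}|$. On a regular level curve $\gamma_\tau$ we have $\int_{\gamma_\tau}|\nabla\mathcal G_x|=1$. The coarea formula, the Cauchy--Schwarz inequality and the isoperimetric inequality give
\[
-m'(\tau)=\int_{\gamma_\tau}\frac{1}{|\nabla\mathcal G_x|}\geq\operatorname{length}(\gamma_\tau)^2\geq 4\pi m(\tau).
\]
Hence $m(\tau)\leq|D|e^{-4\pi\tau}$, and
\[
u(x)\leq\int_0^\infty\min\bigl\{|E|,\ |D|e^{-4\pi\tau}\bigr\}\,d\tau .
\]
Use the first bound for $\tau\leq(\log\lambda)/4\pi$ and the second for larger $\tau$.
\end{proof}

\subsection*{Polynomial Case}

\begin{prop}\label{polynomial}
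Let $P:\C^n\to\C^n$ be a polynomial map of degree at most $d$, where $d\geq 1$. For every compact set $T\subseteq\overline B_{1/4}$ and every $\lambda\geq 1$,
\[
\int_T|JP|^2\leq C\,d^{\,n-1}\Bigl(\vol P(T)\,\log\lambda+\frac{\vol P(\overline B_{1/2})}{\lambda}\Bigr).
\]
\end{prop}

\begin{proof}
We may assume that $JP\not\equiv 0$. Write $P=(P',h)$, where $P'$ consists of the first $n-1$ components. For almost every $y\in\C^{n-1}$, the fibre $X_y=\{P'=y\}$ is a smooth affine curve, possibly empty. By Fubini's theorem on the set where $P'$ is a submersion,
\begin{equation}\label{Fubini}
\int_T|JP|^2=\int_{\C^{n-1}}\Bigl(\int_{X_y\cap T}\tfrac i2\,dh\wedge d\bar h\Bigr)\,d\vol(y).
\end{equation}

Fix such a $y$. The area of $X_y\cap B$ is the sum of the areas of its $n$ coordinate projections, counted with multiplicity. By B\'ezout's theorem, the system $P'=y$, $z_j=b$ has at most $d^{\,n-1}$ isolated solutions. Therefore
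\begin{equation}\label{area}
\operatorname{area}(X_y\cap B)\leq n\pi d^{\,n-1}.
\end{equation}
Consider the compact plane sets
\[
E_y=\{t:(y,t)\in P(T)\}\ \subseteq\ K_y=\{t:(y,t)\in P(\overline B_{1/2})\}.
\]
Let $D$ be a bounded open set with smooth boundary that contains $K_y$. Let $u$ be given by Lemma \ref{potential} for $E_y\subseteq D$. The function $u\circ h$ is defined on $X_y\cap B_{1/2}$, and there
\[
2i\,\partial\bar\partial(u\circ h)=-(\mathbf 1_{E_y}\circ h)\,\tfrac i2\,dh\wedge d\bar h
\]
in the sense of distributions. This follows by mollifying $u$, since the preimage under $h$ of a null set is a null set for the measure $\frac i2dh\wedge d\bar h$.

Fix a smooth function $\chi\geq 0$, with compact support in $B_{1/2}$, which equals $1$ on $\overline B_{1/4}$. Since $h(X_y\cap T)\subseteq E_y$, we obtain
\begin{align*}
\int_{X_y\cap T}\tfrac i2\,dh\wedge d\bar h
&\leq\int_{X_y}\chi\,(\mathbf 1_{E_y}\circ h)\,\tfrac i2\,dh\wedge d\bar h\\
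&=-\int_{X_y}(u\circ h)\,2i\,\partial\bar\partial\chi
\ \leq\ C\,(\sup u)\operatorname{area}(X_y\cap B).
\end{align*}
Apply (\ref{area}) and Lemma \ref{potential}, and let $|D|$ decrease to $|K_y|$. This gives
\[
\int_{X_y\cap T}\tfrac i2\,dh\wedge d\bar h\leq C\,d^{\,n-1}\Bigl(|E_y|\log\lambda+\frac{|K_y|}{\lambda}\Bigr).
\]
Integrating in $y$ and using (\ref{Fubini}) finishes the proof.
\end{proof}

\subsection*{General Case}

\begin{prop}\label{general}
There is $L_0=L_0(n)\geq 1$ with the following property. Let $L\geq L_0$ and let $F:B\to\C^n$ be holomorphic with $|F|\leq e^L$. Let $T\subseteq\overline B_{1/4}$ be compact and let $T^+$ be its closed neighbourhood of radius $\rho=e^{-(n+2)L}$. Then, for $1\leq\lambda\leq e^L$,
\[
\int_T|JF|^2\leq C\,L^{n-1}\Bigl(\vol F(T^+)\,\log\lambda+\frac{\vol F(B)}{\lambda}\Bigr)+e^{-L}.
\]
\end{prop}

\begin{proof}
Throughout the proof $L$ is large in terms of $n$. By Cauchy's estimates, the first and second derivatives of $F$ are bounded by $Ce^L$ on $\overline B_{3/4}$, and the homogeneous term of degree $j$ in the Taylor series of $F$ is bounded by $e^L|z|^j$. So there is a Taylor polynomial $P$ of $F$, of degree $d\leq CL$, such that
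\begin{equation}\label{Taylor}
|F-P|+\|dF-dP\|\leq e^{-(2n+3)L}\qquad\text{on }\overline B_{1/2}.
\end{equation}
It follows that, on the same ball,
\begin{equation}\label{Jacobians}
|JF-JP|\leq e^{-(n+3)L},\qquad \bigl||JF|^2-|JP|^2\bigr|\leq Ce^{-3L}.
\end{equation}

\no
{\it Claim:} If $S\subseteq\overline B_{1/2}$ is compact and $S^+$ is its closed $\rho$-neighbourhood, then
\begin{equation}\label{compare}
\vol P(S)\leq\vol F(S^+)+Ce^{-2L}.
\end{equation}

Let $p\in S$ satisfy $|JF(p)|\geq e^{-L}$. By Cramer's rule, $\|dF(p)^{-1}\|\leq Ce^{nL}$. For $|q-p|\leq\rho$ we then have
\[
\|dF(p)^{-1}dF(q)-\mathrm{Id}\|\leq Ce^{(n+1)L}\rho\leq\tfrac12 .
\]
By the contraction principle, the image under $F$ of the closed ball of radius $\rho$ about $p$ contains the ball about $F(p)$ of radius $c\rho e^{-nL}$. This radius exceeds $e^{-(2n+3)L}$. Hence $P(p)\in F(S^+)$ by (\ref{Taylor}).

At the other points of $S$ we have $|JP|\leq 2e^{-L}$ by (\ref{Jacobians}). Their image under $P$ therefore has volume at most $Ce^{-2L}$. This proves the claim.

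\medskip
Now apply Prop.\ \ref{polynomial} to $P$, and use (\ref{compare}) with $S=T$ and with $S=\overline B_{1/2}$. Together with (\ref{Jacobians}), this gives the stated inequality with an error term at most $CL^{n}e^{-2L}$, because $\log\lambda\leq L$. For large $L$ the error is less than $e^{-L}$.
\end{proof}

\subsection*{Proof of Thm.\ \ref{Bloch}}
Since $|JF|^2$ is plurisubharmonic and $|JF(0)|\geq 1$, its integral over $T=\overline B_{1/4}$ is at least $\vol(B_{1/4})$. Prop.\ \ref{general} with $\lambda=1$ gives
\[
\vol(B_{1/4})\leq CL^{n-1}\vol F(B)+e^{-L}.
\]
This proves the theorem when $L$ is at least some constant $L_1(n)\geq L_0$. If $1\leq L<L_1$, we apply that case with $L_1$ in place of $L$ and decrease $c_n$. \qed

\section{The critical exponent: Proof of Thm.\ \ref{large}}
\no
Put $V=\vol F(\C^n)$ and $v(R)=\vol(F(\C^n)\setminus B_R)$. We may assume that $V<\infty$, since otherwise $v\equiv\infty$. The function
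\[
L(r)=\log\max_{|z|\leq r}|F(z)|
\]
is increasing, and it tends to infinity because $F$ is not constant.

We first use Borel's growth argument (see \cite[Lemma 2.4]{H}). There are arbitrarily large $r$ such that
\begin{equation}\label{Borel}
L(r+\delta)\leq 2L(r),\qquad\text{where }\delta=\bigl(\log L(r)\bigr)^{-2}.
\end{equation}
Indeed, suppose that (\ref{Borel}) fails for all $r\geq r_0$, where $L(r_0)>e$. Put $r_{j+1}=r_j+(\log L(r_j))^{-2}$. Then $L(r_j)\geq 2^jL(r_0)$. So the increments $r_{j+1}-r_j$ are summable while $L(r_j)\to\infty$, which is impossible.

Fix a large $r$ satisfying (\ref{Borel}) and write $L=L(r)$. Choose $p$ with $|p|\leq r$ and $|F(p)|=e^L$, and define
\[
\widetilde F(\zeta)=F(p+\delta\zeta),\qquad \zeta\in B .
\]
Then $|\widetilde F|\leq e^{2L}$, $|\widetilde F(0)|=e^L$ and $J\widetilde F\equiv\delta^n$. Let
\[
T=\bigl\{\zeta\in\overline B_{1/4}:\ |\widetilde F(\zeta)|\geq e^{L/2}\bigr\},\qquad
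\theta=\frac{\vol(T)}{\vol(B_{1/4})}.
\]
The sub-mean value inequality for $\log|\widetilde F|$ on $B_{1/4}$ gives
\[
L\leq 2L\theta+\tfrac12L(1-\theta),
\]
so $\theta\geq 1/3$. Therefore
\begin{equation}\label{lower}
\int_T|J\widetilde F|^2\geq c\,\delta^{2n}=c\,(\log L)^{-4n}.
\end{equation}

We apply Prop.\ \ref{general} to $\widetilde F$, with $2L$ in place of $L$ and with $\lambda=L^n$. The derivative of $\widetilde F$ is bounded by $Ce^{2L}$ on $\overline B_{1/2}$, and $T^+$ is the neighbourhood of $T$ of radius $e^{-2(n+2)L}$. Hence on $T^+$ we have
\[
|\widetilde F|\geq e^{L/2}-1\geq R:=e^{L/3}.
\]
Thus $\vol\widetilde F(T^+)\leq v(R)$, and clearly $\vol\widetilde F(B)\leq V$. Combining the proposition with (\ref{lower}), we get
\[
c\,(\log L)^{-4n}\leq C\,L^{n-1}\,v(R)\log L+\frac{CV}{L}+e^{-2L}.
\]
For large $L$, the last two terms together are less than half of the left side. Hence
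\[
v(R)\geq c\,L^{1-n}(\log L)^{-4n-1}.
\]
Since $L=3\log R$, and $L$ can be taken arbitrarily large, this proves (\ref{tail}).

Finally, $V_a(F(\C^n))\geq(\log R)^a\,v(R)$ for every $R>1$. If $a>n-1$, the right side tends to infinity along the values of $R$ that satisfy (\ref{tail}). \qed

\begin{thebibliography}{99}

\bibitem{ATU} H.\ Alexander, B.\ A.\ Taylor and J.\ L.\ Ullman, {\it Areas of projections of analytic sets}, Invent.\ Math.\ {\bf 16} (1972), 335--341.

\bibitem{ADG} S.\ An, Y.-H.\ Du, B.\ Guo, P.-C.\ Wang and S.-Y.\ Xie, {\it Local characterizations of Oka manifolds}, arXiv:2610.10475.

\bibitem{B} C.\ Bandle, {\it Isoperimetric Inequalities and Applications}, Pitman, 1980.

\bibitem{BP} E.\ Bedford and V.\ Pambuccian, {\it Dynamics of shift-like polynomial diffeomorphisms of $\C^N$}, Conform.\ Geom.\ Dyn.\ {\bf 2} (1998), 45--55.

\bibitem{DE} P.\ G.\ Dixon and J.\ Esterle, {\it Michael's problem and the Poincar\'e--Fatou--Bieberbach phenomenon}, Bull.\ Amer.\ Math.\ Soc.\ {\bf 15} (1986), 127--187.

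\bibitem{G} L.\ Gruman, {\it L'image d'une application holomorphe}, Ann.\ Fac.\ Sci.\ Toulouse Math.\ (5) {\bf 12} (1991), 75--101.

\bibitem{GKW} B.\ Guo, Y.\ Kusakabe and P.-C.\ Wang, {\it Oka realizations, fundamental groups, and holomorphic cofibrations}, arXiv:2610.17044.

\bibitem{H} W.\ K.\ Hayman, {\it Meromorphic Functions}, Clarendon Press, Oxford, 1964.

\bibitem{RR} J.-P.\ Rosay and W.\ Rudin, {\it Holomorphic maps from $\C^n$ to $\C^n$}, Trans.\ Amer.\ Math.\ Soc.\ {\bf 310} (1988), 47--86.

\end{thebibliography}

\end{document}
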